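\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Isolated singularities and generic regularity for anisotropic minimizers with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider hypersurfaces in $\R^k\times\R^2$, $k\ge 2$, which minimize an elliptic anisotropic surface energy. The energy is invariant under rotations of the first factor, and the hypersurfaces bound sets of the form $\{|x|<u(y)\}$. We prove that their singular points are isolated and uniformly separated. We also prove that a singular point cannot split under perturbation within this class, and that it disappears under one-sided perturbations. The case $k=2$ concerns $\R^4$, the first dimension in which singularities occur. There the general theory only shows that the singular set has zero length. We use neither tangent cones nor a monotonicity formula for the area. Instead we pair each translation Jacobi field with a dual stream function, and the winding number of the pair serves as an integer-valued monotone quantity.
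\end{abstract}

\section{Introduction}

The anisotropic perimeter of a set $E\subset\R^n$ in an open set $V$ is
\[
P_\Phi(E;V)=\int_{\partial^*E\cap V}\Phi(\nu)\,d\Hd^{n-1},
\]
where $\nu$ is the outer normal. Throughout, $\Phi$ is a norm which is smooth away from the origin and elliptic, meaning that $D^2\Phi(\nu)$ is positive definite on $\nu^\perp$. We call $E$ a minimizer in $U$ if no compactly supported modification lowers its energy. We identify $E$ with its open representative and write $M=\partial E\cap U$.

For the area, the singular set of $M$ is discrete in the first dimension where it can be nonempty \cite{Fed}. In that dimension it is removed by one-sided perturbations \cite{HS}. Both proofs use tangent cones, and hence the monotonicity formula, which is special to the area and its linear images \cite{All}.

Much less is known for a general $\Phi$. Schoen, Simon and Almgren \cite{SSA} proved that
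\begin{equation}\label{ssa}
\Hd^{n-3}(\Sing M)=0.
\end{equation}
Morgan \cite{Mo} showed that $\{|x|<|y|\}\subset\R^2\times\R^2$ is a minimizer for a suitable $\Phi$, and Mooney and Yang \cite{MY} extended this to all Lawson cones. Thus $n=4$ is the first singular dimension. It is not known whether singular points in $\R^4$ are isolated, or whether they can be perturbed away. See \cite{DR} for a recent account of the regularity theory.

In this paper we answer both questions for minimizers with one rotational symmetry. Let $n=k+2$ with $k\ge2$. We write points as $(x,y)\in\R^k\times\R^2$ and identify $\R^2$ with the plane $P=\{x=0\}$. We assume that
\[
\Phi(R\xi,\eta)=\Phi(\xi,\eta)\quad\hbox{for all } R\in O(k).
\]
No further condition is placed on the dependence on $\eta$, and $\Phi$ need not be close to the area. Let $U=B_a^k\times\Omega$, with $0<a\le\infty$ and $\Omega\subset P$ open. We say that $E\subset U$ is \emph{radial} if
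\[
E=\{(x,y)\in U:\ |x|<u(y)\}
\]
for some function $u\ge0$, the \emph{profile} of $E$. These are the sets produced by Schwarz symmetrization in $x$. They include Morgan's cone and the cones over $S^{k-1}\times S^1$ in \cite{MY}. For the area, $u$ solves the symmetric minimal surface equation, whose singular solutions were studied by Fouladgar and Simon \cite{FS}.

The singular set of a radial minimizer lies in $P$. For $k=2$, (\ref{ssa}) leaves open the possibility of a Cantor set of positive dimension. For $k\ge4$ it does not even exclude a curve. Our first result rules out any accumulation.

\begin{theorem}\label{thmsep}
There is $c=c(\Phi)>0$ with the following property. If $E$ is a radial minimizer in $B^k_1\times B^2_1$, then any two singular points with $|y|<1/2$ are at distance at least $c$. In particular, the singular set of every radial minimizer is discrete, and a radial minimizer in $\R^n$ has at most one singular point.
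\end{theorem}

We can also describe $M$, and all nearby radial minimizers, around a singular point. We will see that $u$ is continuous there, and smooth where it is positive. A \emph{hole} is a component of $\{u=0\}$ which is a closed Jordan domain bounded by regular points of $M$. A \emph{core} is a singular point, a hole, or a critical point of $u$ in $\{u>0\}$.

\begin{theorem}\label{thmloc}
Let $p$ be a singular point of a radial minimizer $E$. There is a disc $D\subset P$ centered at $p$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $u>0$ and $\nabla u\ne0$ in $\overline D\setminus\{p\}$. A neighborhood of $p$ in $M$ is homeomorphic to the cone over $S^{k-1}\times S^1$.
\item[(b)] If $E_j$ are radial minimizers and $E_j\to E$ in $L^1_{loc}(U)$, then $E_j$ has exactly one core in $D$ for all large $j$.
\end{enumerate}
\end{theorem}

This leads to an analogue of the theorem of Hardt and Simon.

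\begin{theorem}\label{thmhs}
In Theorem \ref{thmloc}(b), assume that for each $j$ either $E_j\subset E$ or $E_j\supset E$. Then for every large $j$, either $\partial E_j$ is smooth over $D$ or $E_j=E$ over $D$.
\end{theorem}

\begin{corollary}\label{corgen}
Let $t\mapsto E_t$ be a monotone family of radial minimizers in $U$, continuous in $L^1_{loc}$. Assume that no two of the boundaries share a nonempty relatively open piece. Then, for every compact $K\subset U$, the set of $t$ for which $\partial E_t$ has a singular point in $K$ is locally finite.
\end{corollary}

\begin{remark}
We do not settle the two questions without symmetry, nor for invariant sets whose slices are not balls. We also make no claim that blow-ups are cones.
\end{remark}

Our approach is to work with dual variables. Let $\varphi$ be a positive Jacobi field and let $e\in P$ be a unit vector. The quotient $g_e=(\nu\cdot e)/\varphi$ solves a planar equation in divergence form. It therefore has a stream function $\psi_e$, which depends linearly on $e$. The map $G_e=g_e+i\psi_e$ obeys the argument principle, even across the singular set. At a singular point every $g_e$ vanishes. Given two such points, we can therefore choose $e$ so that $G_e$ takes the same value at both. This raises a winding number, which can happen only at finitely many scales.

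The use of stream functions and of all linear combinations of two solutions comes from the theory of planar $\sigma$-harmonic mappings; see Alessandrini and Magnanini \cite{AM} and Alessandrini and Nesi \cite{AN}. In our setting the coefficients degenerate on an unknown closed set, and that set is the object we want to control.

In Section 2 we study the zero set of the profile. In Section 3 we construct the dual functions and establish the argument principle. Section 4 contains the blow-up analysis, and Section 5 the proofs of the statements about perturbations.

\section{The zero set of the profile}

We will use the following known facts, in addition to (\ref{ssa}).

\begin{enumerate}
\item[(F1)] (See \cite{SSA,DM}.) Minimizers satisfy $\Hd^{n-1}(M\cap B_r)\le Cr^{n-1}$ for interior balls. Every sequence of minimizers has a subsequence converging in $L^1_{loc}$ to a minimizer. The boundaries converge locally in the Hausdorff sense, and smoothly with one sheet near regular points of the limit. In particular, a limit of singular points is singular.

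\item[(F2)] (Solomon and White \cite{SW}.) Suppose that a $\Phi$-stationary varifold in a ball is supported on one side of a hyperplane $\Pi$ and touches $\Pi$. Then its support contains the part of $\Pi$ in that ball.

\item[(F3)] (See \cite{CM}.) Let $A$ be the shape operator of the regular part of $M$, and put $\mathsf a=D^2\Phi(\nu)$ and $q=\operatorname{tr}(\mathsf aA^2)$. Then $\operatorname{tr}(\mathsf aA)=0$, and $q$ is comparable to $|A|^2$. The Jacobi operator
\[
Lf=\dv_M(\mathsf a\nabla f)+qf
\]
annihilates $\nu\cdot e$ for every $e\in\R^n$. Moreover, $-L$ is nonnegative on functions with compact support in the regular part.
\end{enumerate}

The area bound in (F1) gives the usual cutoff functions. If $S$ is compact and $\Hd^{n-1-s}(S)=0$, with $s=1$ or $2$, there are Lipschitz functions $0\le\chi_j\le1$ such that
\begin{equation}\label{cut}
\chi_j=0\hbox{ near }S,\qquad \chi_j\to1\hbox{ off }S,\qquad \int_M|\nabla\chi_j|^s\to0.
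\end{equation}

From now on $E$ is a radial minimizer. The class of radial minimizers is preserved by translations along $P$, by dilations, and by limits. The $O(k)$-orbit of a point outside $P$ has dimension $n-3$, so (\ref{ssa}) gives
\[
\Sing M\subset P.
\]
On $M\setminus P$ we set $\nu_\rho=\nu\cdot x/|x|$, which is nonnegative.

\begin{lemma}\label{lemflat}
Let $\Pi=\R^k\times\ell$, where $\ell\subset P$ is a line, and let $V\subset U$ be open. If the set $S=\overline{M\setminus\Pi}\cap\Pi\cap V$ is contained in $P$, then it is empty.
\end{lemma}

\noindent{\bf Proof.} The part of $M$ in either open half-space bounded by $\Pi$ is stationary in $V\setminus S$. Since $S\subset\ell$, we have $\Hd^{n-2}(S)=0$. By (\ref{cut}) with $s=1$, each of the two parts is stationary in $V$. If one of them touched $\Pi$, then (F2) would show that $S$ contains an open subset of $\Pi$. \hfill$\Box$

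\medskip
We say that $E$ is a \emph{graph over} a bounded open set $D\subset P$ if, for some $b>0$, the closure of $B_b^k\times D$ lies in $U$ and $\partial B^k_b\times\overline D$ does not meet $\overline E$.

\begin{lemma}\label{lemgraph}
If $E$ is a graph over $D$, then $\nu_\rho>0$ on the part of $M\setminus P$ over $D$. The profile is continuous in $D$ and smooth in $D\cap\{u>0\}$. Moreover, $E$ is a graph over a neighborhood of each singular point.
\end{lemma}

\noindent{\bf Proof.} Where $x_1>0$, the Jacobi field $\nu_1=\nu_\rho x_1/|x|$ is nonnegative. By the strong maximum principle and the symmetry, each component of $M\setminus P$ has either $\nu_\rho>0$ or $\nu_\rho\equiv0$. A component of the second kind is a cylinder over a curve, and it is flat because $\operatorname{tr}(\mathsf aA)=0$. It is also closed in $U\setminus P$. Hence it equals $(B^k_a\setminus\{0\})\times I$, where $I$ is a component of the intersection of a line with $\Omega$. By Lemma \ref{lemflat}, all points of $\{0\}\times I$ are then regular.

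Since $E$ is radial, the set of radii $|x|$ with $(x,y)\in M$ is an interval for each $y$. If this interval is nondegenerate, then $\nu_\rho=0$ along it, so $y$ lies under a flat component.

If $E$ is a graph over $D$, there is no flat component over $D$. Each slice of $M$ then has at most one radius. This gives the continuity of $u$, and its smoothness follows from $\nu_\rho>0$.

If $p$ is singular, no flat component lies over $p$, so the slice of $M$ over $p$ is $\{p\}$. The other points of that slice lie outside $\overline E$, and the last assertion follows by compactness. \hfill$\Box$

\medskip
We write $Z=\{u=0\}$. Where $E$ is a graph, $M\cap P=\partial Z$.

\begin{lemma}\label{lemconv}
Let $E$ be a graph over $D$.
\begin{enumerate}
\item[(i)] Let $W\subset\subset D$ be open and let $\lambda$ be a nonconstant affine function on $P$. If $u=0$ on $\partial W\cap\{\lambda>0\}$, then $u=0$ in $W\cap\{\lambda>0\}$.
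\item[(ii)] If $B\subset D$ is a closed disc, the components of $Z\cap B$ are convex.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) Suppose not. For a generic small $t>0$, the set
\[
F=\{(x,y)\in E:\ y\in W,\ \lambda(y)>t\}
\]
is nonempty, bounded and of finite perimeter. Its reduced boundary consists of a part $M'\subset M$ and a base of area $\beta\ge0$ in $\{\lambda=t\}$. Put $\omega=\nabla\lambda/|\nabla\lambda|$. The divergence theorem gives $\int_{M'}\nu=\beta\omega$. The norm $\Phi$ is strictly convex and $\nu\neq\omega$ a.e. on $M'$, because $\nu_\rho>0$. Hence $\beta\Phi(\omega)<\int_{M'}\Phi(\nu)$, and removing $F$ from $E$ lowers the energy. This is a contradiction.

(ii) Let $K$ be a component, and let $y\notin K$ lie on a segment with endpoints in $K$. Let $\Sigma$ be the subsegment through $y$ which meets $K$ only at its endpoints. The two sides of $\Sigma$ near $y$ lie in different components of $P\setminus(K\cup\Sigma)$. Otherwise a Jordan curve disjoint from $K$ would separate the endpoints of $\Sigma$. One of these two components, $W$, is bounded and hence contained in $B$. Apply (i), with $\lambda$ vanishing on $\Sigma$ and positive on the side of $W$. We obtain $u(y)=0$. Thus the whole segment lies in $Z\cap B$, and therefore in $K$. \hfill$\Box$

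\medskip
We call a smooth Jordan domain $D$ \emph{admissible} if $E$ is a graph over $D$ and $\{0\}\times\partial D\subset E$. We then put $D_+=D\cap\{u>0\}$. By Lemma \ref{lemconv}(i), no component of $D_+$ is compactly contained in $D$, so $D_+$ is connected.

Admissibility is preserved by small perturbations of $\partial D$. By (F1), if $E_j\to E$, then a domain admissible for $E$ is admissible for $E_j$ when $j$ is large. In that case $u_j\to u$ smoothly on compact subsets of $D_+$.

\begin{proposition}\label{propadm}
Every singular point $p$ has arbitrarily small admissible neighborhoods. If $U=\R^n$ and $M$ has a singular point, then $P$ is exhausted by admissible domains.
\end{proposition}

\noindent{\bf Proof.} Let $B$ be a small closed disc centered at $p$, and let $K$ be the component of $Z\cap B$ containing $p$. We claim that $K=\{p\}$.

Otherwise $K$ is a nontrivial convex set with $p\in\partial K$, and $\partial K\subset M$ near $p$. Let $E_\infty$ be a blow-up of $E$ at $p$. Its boundary $M_\infty$ is singular at $0$. It also contains a boundary ray of the tangent cone of $K$. Let $\ell$ be the line containing this ray. By Lemma \ref{lemgraph}, $E_\infty$ is a graph near $0$. Hence, near a point $z\ne0$ of the ray close to $0$, the hyperplane $\Pi=\R^k\times\ell$ meets $M_\infty$ only in $\ell$. Lemma \ref{lemflat} gives $M_\infty\subset\Pi$ near $z$. Thus $M_\infty\subset\ell$ near $z$, which is absurd. This proves the claim.

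A one-point component of a compact planar set is enclosed by arbitrarily small smooth Jordan curves disjoint from the set. This proves the first assertion.

For the second, take $R_j\to\infty$ such that $E/R_j$ converges. The limit is singular at $0$, so it has an admissible neighborhood $D$ of $0$. Then $R_jD$ is admissible for $E$ for large $j$. \hfill$\Box$

\medskip
At a regular point of $M\cap P$, the normal is $O(k)$-invariant and therefore lies in $P$. Near such a point, $Z$ is one side of a smooth curve. We have just seen that singular points are one-point components of $Z$. Since $D_+$ is connected, it follows that \emph{in an admissible domain, every component of $Z$ is a singular point or a hole}.

\section{The dual functions}

Let $D$ be admissible, and let $N$ be the regular part of $M$ over $D$. It is connected. We regard invariant functions on $N\setminus P$ as functions on $D_+$.

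\begin{lemma}\label{lemblow}
Every positive invariant solution of $L\varphi=0$ on $N$ tends to $+\infty$ at each singular point in $D$.
\end{lemma}

\noindent{\bf Proof.} We first show that, for admissible $D'\subset\subset D$,
\begin{equation}\label{minpr}
\varphi\ge\min_{\partial D'}\varphi\quad\hbox{over }D'.
\end{equation}
The function $v=(\min_{\partial D'}\varphi-\varphi)_+$ is bounded and vanishes over $\partial D'$. Test the inequality $\dv(\mathsf a\nabla\varphi)\le0$ with $v\chi_j^2$, where $\chi_j$ is given by (\ref{cut}) with $s=2$ and $S=\Sing M\cap D'$. This gives
\[
\int\chi_j^2|\nabla v|^2\le C\int|\nabla\chi_j|^2\to0,
\]
so $v=0$.

Let $p$ be singular and put $m=\liminf_{z\to p}\varphi(z)$. By (\ref{minpr}), $m>0$. Suppose that $m<\infty$, and choose $z_j\to p$ with $\varphi(z_j)\to m$. Put $r_j=|z_j-p|^{1/2}$ and $\varphi_j(z)=\varphi(p+r_jz)$. Along a subsequence, $(E-p)/r_j$ converges to a minimizer $E_\infty$ which is singular at $0$. Let $D'$ be an admissible neighborhood of $0$ for $E_\infty$.

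Since $(z_j-p)/r_j\to0$, (\ref{minpr}) gives $\min_{\partial D'}\varphi_j\le m+o(1)$. By the definition of $m$, we also have $\varphi_j\ge m-o(1)$ on bounded sets. Harnack's inequality now shows that a subsequence of $\varphi_j$ converges over a two-sided collar of $\partial D'$. The limit is a Jacobi field $\varphi_\infty\ge m$ which attains the value $m$ over $\partial D'$.

By the strong maximum principle, $\varphi_\infty\equiv m$ on the collar. Hence $q=0$, and so $A=0$ there. This is impossible, because $\nu_\rho/|x|>0$ is a principal curvature. \hfill$\Box$

\medskip
For such a $\varphi$, let $g:N\to\R^2$ be the $y$-component of $\nu/\varphi$, and put $g_e=g\cdot e$ for $e\in P$. On $D_+$, the vector $g$ is a negative multiple of $\nabla u$. By Lemma \ref{lemblow},
\begin{equation}\label{gzero}
g\to0\quad\hbox{at }\Sing M.
\end{equation}
With $f=\nu\cdot e$, the vector field
\[
X_e=\varphi^2\mathsf a\nabla g_e=\mathsf a(\varphi\nabla f-f\nabla\varphi)
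\]
is divergence free on $N$. Define a smooth positive definite matrix field $\sigma$ on $D_+$ by requiring that
\[
\int_{N\setminus P}\varphi^2\,\mathsf a\nabla h\cdot\nabla h'\,d\Hd^{n-1}=\int_{D_+}\sigma\nabla h\cdot\nabla h'\,dy
\]
for all $h,h'\in C_c^\infty(D_+)$. Then $\dv(\sigma\nabla g_e)=0$ in $D_+$.

Let $J$ be the positive rotation by $\pi/2$. We call $(\varphi,\psi)$ a \emph{dual pair} on $D$ if $\psi:D_+\to\R^2$ is a single-valued function such that $\psi_e=\psi\cdot e$ satisfies
\begin{equation}\label{stream}
\nabla\psi_e=J\sigma\nabla g_e\quad\hbox{for all }e\in P.
\end{equation}
We are free to add a constant vector to $\psi$.

\begin{lemma}\label{lempair}
Every admissible domain carries a dual pair.
\end{lemma}

\noindent{\bf Proof.} We must choose $\varphi$ so that the singular set emits no flux. By (F3) and the exhaustion argument of \cite{FCS}, there is a positive Jacobi field $\varphi_0$ on the regular part of $M$ over a slightly larger admissible domain. After averaging, we may assume that it is invariant.

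Let $\Gamma$ be the part of $M$ over $\partial D$. Exhaust $N$ by increasing invariant smooth domains $N_j$ which contain a fixed collar of $\Gamma$ and stay away from $\Sing M$. Solve $L\varphi_j=0$ in $N_j$, with $\varphi_j=\varphi_0$ on $\Gamma$ and $\varphi_j=0$ on the rest of the boundary. The quotient $\varphi_j/\varphi_0$ satisfies an equation without a zero order term. Hence the problem is uniquely solvable, and $0\le\varphi_j\le\varphi_{j+1}\le\varphi_0$. The limit $\varphi$ is a positive invariant Jacobi field.

Let $0\le\zeta\le1$ be a smooth function supported in the collar and equal to $1$ near $\Gamma$. By Lemma \ref{lemblow}, $(1-\zeta)(1-\varphi/t)_+$ has compact support in $N$. Testing $L\varphi=0$ with this function gives
\[
\int q\varphi(1-\zeta)(1-\varphi/t)_+\le\int|\mathsf a\nabla\varphi\cdot\nabla\zeta|.
\]
Letting $t\to\infty$, we find that $q\varphi\in L^1(N)$.

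Next test $L\varphi_j=0$ with $\min(\varphi_j,t)-\zeta\varphi_0$, where $t>\max_\Gamma\varphi_0$. Letting $j\to\infty$ and using Fatou's lemma, we obtain
\[
\int_{\{\varphi<t\}}\mathsf a\nabla\varphi\cdot\nabla\varphi\le\int q\varphi\min(\varphi,t)+C,
\]
with $C$ independent of $t$. By dominated convergence,
\begin{equation}\label{noflux}
I(t):=\frac1t\int_{\{\varphi<2t\}}|\nabla\varphi|^2\to0\quad\hbox{as }t\to\infty.
\end{equation}

Let $\gamma$ be a smooth Jordan curve in $D_+$. For large $t$, the function $\chi=\min\{1,(2-\varphi/t)_+\}$ equals $1$ over $\gamma$ and vanishes near $\Sing M$. Apply the divergence theorem to $\chi X_e$ over the inside of $\gamma$, with $|e|=1$. Since $|\nabla f|\le|A|$, the flux of $X_e$ across $\gamma$ is at most
\[
\frac Ct\int_{\{t<\varphi<2t\}}\big(\varphi|A||\nabla\varphi|+|\nabla\varphi|^2\big)
\le C\,I(t)^{1/2}\Big(\int q\varphi\Big)^{1/2}+C\,I(t).
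\]
By (\ref{noflux}), the flux is zero. So the closed form on the right of (\ref{stream}) has no periods on Jordan curves. It is therefore exact in the planar domain $D_+$. \hfill$\Box$

\medskip
Near a regular point of $M\cap P$, use coordinates $(|x|,\tau)$ on the quotient $N/O(k)$, where $\tau$ parametrizes $\partial Z$. In these coordinates, $\sigma$ is $|x|^{k-1}$ times a bounded matrix. Hence $\psi$ extends to a locally Lipschitz function on $N$, and it is constant on the boundary of each hole.

For a dual pair and a unit vector $e\in P$, we set
\[
G_e=g_e+i\psi_e:D_+\to\C.
\]
By (\ref{stream}), the Jacobian of $G_e$ is $\sigma\nabla g_e\cdot\nabla g_e$, and $G_e$ is locally quasiregular. A nonconstant quasiregular map on a connected planar domain is open and has discrete fibers \cite{AIM}.

The map $G_e$ is nonconstant whenever $\partial_eu$ takes both signs in $D_+$. This is the case if $u$ has a zero in $D$: follow the line in direction $e$ from that zero to $\partial D$, in both directions.

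\begin{lemma}\label{lemarg}
Let $D'\subset\subset D$ be admissible. For almost every $c\in\C$, the number of solutions of $G_e=c$ in $D'_+$ equals the winding number of $G_e|_{\partial D'}$ about $c$.
\end{lemma}

\noindent{\bf Proof.} Let $\theta\in C_c^\infty(\C\setminus i\R)$ and put $\Theta(s+it)=\int_0^s\theta(s'+it)\,ds'$. The vector field $\Theta(G_e)X_e$ is locally Lipschitz on $N$. By (\ref{gzero}), it vanishes near the singular points in $D'$. Since $X_e\cdot\nabla\psi_e=0$, its divergence is $\theta(G_e)X_e\cdot\nabla g_e$. The divergence theorem gives
\[
\int_{D'_+}\theta(G_e)\det DG_e\,dy=\int_{\partial D'}\Theta(G_e)\,d\psi_e.
\]
By the area formula, the left side is the integral of $\theta$ against the number of solutions. By Green's formula, the right side is the integral of $\theta$ against the winding number. \hfill$\Box$

\medskip
If $G_e\neq0$ on $\partial D'$, we denote by $w_e(D')$ the winding number of $G_e|_{\partial D'}$ about $0$. We say that $G_e$ \emph{vanishes at} $y\in D$ if $G_e(y_j)\to0$ along some sequence $y_j\to y$ in $D_+$.

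\begin{corollary}\label{corarg}
Assume that $G_e$ is nonconstant, and let $D_1\subset\subset D_2\subset\subset D$ be admissible.
\begin{enumerate}
\item[(i)] In $(D_1)_+$, the function $\psi_e$ lies between its minimum and its maximum on $\partial D_1$.
\item[(ii)] If $G_e\ne0$ on $\partial D_1\cup\partial D_2$, then $0\le w_e(D_1)\le w_e(D_2)$. The first inequality is strict if $G_e$ vanishes at a point of $D_1$. The second is strict if $G_e$ vanishes at a point of $D_2\setminus\overline{D_1}$.
\end{enumerate}
\end{corollary}

\noindent{\bf Proof.} The winding number is zero outside the convex hull of $G_e(\partial D_1)$. Since $G_e$ is open, (i) follows from Lemma \ref{lemarg}.

In (ii), both winding numbers are constant for $c$ in a small disc about $0$. The weak inequalities then follow from Lemma \ref{lemarg}. If $G_e$ vanishes at a point of one of the two open regions, then the image of that region contains an open subset of this disc. This makes the corresponding inequality strict. \hfill$\Box$

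\medskip
We assign a vector $\psi(K)\in\R^2$ to each core $K$ in $D$. At a critical point it is the value of $\psi$. For a hole it is the constant boundary value. At a singular point it is any cluster value of $\psi$; one exists by Corollary \ref{corarg}(i).

\begin{lemma}\label{lemcore}
If $K$ is a core and $e\cdot\psi(K)=0$, then $G_e$ vanishes at some point of $K$.
\end{lemma}

\noindent{\bf Proof.} At a critical point we have $g=0$. At a singular point we use (\ref{gzero}). The boundary of a hole is a smooth closed curve with normal $\nu$, so it contains a point where $\nu\cdot e=0$. \hfill$\Box$

\section{Blow-up analysis}

Let $p$ be a singular point in an admissible domain $D$. We say that a dual pair is \emph{centered at} $p$ if each $\psi_e$ has a zero on the boundary of each admissible $D'$ with $p\in D'\subset\subset D$. By Corollary \ref{corarg}(i), any dual pair with $\psi(p)=0$ is centered at $p$. The following proposition is the main step of the paper.

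\begin{proposition}\label{propmain}
Let $(\varphi,\psi)$ be centered at the singular point $p$. There is $r_0>0$ such that no $G_e$, $|e|=1$, vanishes at a point $y$ with $0<|y-p|<r_0$.
\end{proposition}

\noindent{\bf Proof.} We may assume that $p=0$. Suppose that $G_{e_j}$ vanishes at $y_j$, where $r_j=|y_j|\to0$ and $r_j>0$. Passing to a subsequence, we may assume that $e_j\to e$ and $E/r_j\to E_\infty$. The limit is a radial minimizer in $\R^n$ which is singular at $0$. By Proposition \ref{propadm}, it has admissible domains with
\[
0\in D_1\subset\subset B^2_{1/2},\qquad \overline{B^2_2}\subset D_2.
\]
The same proposition shows that $\{u_\infty>0\}$ is connected.

Fix $y_*\in\{u_\infty>0\}$, put $m_j=\varphi(r_jy_*)$, and define
\[
\varphi^j(y)=\frac{\varphi(r_jy)}{m_j},\qquad g^j(y)=m_j\,g(r_jy),\qquad\psi^j(y)=\frac{\psi(r_jy)}{m_jr_j^{k-1}}.
\]
Then $(\varphi^j,\psi^j)$ is a dual pair for $E/r_j$. The corresponding maps $G^j_{e'}(y)$ differ from $G_{e'}(r_jy)$ only by positive factors in their real and imaginary parts. This change does not affect winding numbers about $0$.

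By Harnack's inequality and elliptic estimates, a subsequence of $\varphi^j$ converges smoothly on compact subsets of $\{u_\infty>0\}$ to a positive function. Hence $g^j$ and $\nabla\psi^j$ converge there. The pair is centered, and $r_jD_1$ is admissible for $E$. So each component of $\psi^j$ has a zero on $\partial D_1$, and a further subsequence of $\psi^j$ converges as well.

The limit $G^\infty_e$ satisfies a system of the form (\ref{stream}). It is nonconstant because $u_\infty(0)=0$. Its zeros in $\{u_\infty>0\}$ are therefore isolated. After a small perturbation of $D_1$ and $D_2$, it has no zeros on their boundaries.

Both $G^j_{e_j}$ and $G^j_e$ converge to $G^\infty_e$ uniformly on these two curves. For large $j$ we thus have
\[
w_e(r_jD_i)=w_{e_j}(r_jD_i),\qquad i=1,2.
\]
The map $G_{e_j}$ vanishes at $y_j$, which lies in $r_j(D_2\setminus\overline{D_1})$. Corollary \ref{corarg}(ii) gives
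\begin{equation}\label{drop}
w_e(r_jD_2)\ge w_e(r_jD_1)+1,
\end{equation}
where the direction $e$ no longer depends on $j$.

Pass to a subsequence with $r_{j+1}D_2\subset\subset r_jD_1$. By (\ref{drop}) and Corollary \ref{corarg}(ii), the nonnegative integers $w_e(r_jD_2)$ form a strictly decreasing sequence. This is a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmloc}(a).} Take a dual pair with $\psi(p)=0$ on an admissible neighborhood of $p$. Take a smaller admissible neighborhood contained in $\{|y-p|<r_0\}$. Suppose that it contains a core $K\ne\{p\}$, and choose a unit vector $e\perp\psi(K)$. Then Lemma \ref{lemcore} contradicts Proposition \ref{propmain}. So $p$ is the only core in this neighborhood. Hence $u>0$ and $\nabla u\neq0$ in $\overline D\setminus\{p\}$ for a small disc $D$.

For $0<t<\min_{\partial D}u$, the set $\{u=t\}\cap D$ is a finite union of smooth Jordan curves. A curve which does not enclose $p$ would enclose a critical point. Two curves enclosing $p$ would bound an annulus containing a critical point. Thus the level set is a single Jordan curve around $p$. The flow of $\nabla u/|\nabla u|^2$ now identifies a neighborhood of $p$ in $M$ with the cone over $S^{k-1}\times S^1$. \hfill$\Box$

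\medskip
We can now compute the winding number at a singular point.

\begin{proposition}\label{propone}
Let $(\varphi,\psi)$ be any dual pair centered at $p$. For small $t>0$, let $D^t$ be the domain bounded by the level curve $\{u=t\}$ around $p$. Then $G_e\ne0$ on $\partial D^t$ and $w_e(D^t)=1$ for every unit vector $e$.
\end{proposition}

\noindent{\bf Proof.} Let $\mathbf G$ be the $2\times2$ matrix with rows $g$ and $\psi$, so that $G_e=\mathbf Ge$. By Proposition \ref{propmain}, $\mathbf G$ is invertible along $\partial D^t$. The first row is a nonzero normal vector to a Jordan curve, so it has winding number $1$.

A loop of invertible matrices can be deformed to a loop in $O(2)$. For a loop in $O(2)$, the winding number of $\mathbf Ge$ equals that of the first row up to sign. Hence $|w_e(D^t)|=1$. The sign is positive by Corollary \ref{corarg}(ii). \hfill$\Box$

\section{Perturbations of a singular point}

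\noindent{\bf Proof of Theorem \ref{thmloc}(b).} Let $D$ be the disc from part (a), which we may take to be admissible. For large $j$ it is admissible for $E_j$. The profile $u_j$ has an interior minimum in $D$, so $E_j$ has at least one core there. Since $u_j\to u$ smoothly away from $p$, all cores of $E_j$ in $D$ converge to $p$.

Suppose that, along a subsequence, $E_j$ has two different cores $K_j$ and $K_j'$. By Lemma \ref{lempair}, there are dual pairs $(\varphi^j,\psi^j)$ for $E_j$ on $D$. Normalize them by requiring that $\varphi^j=1$ at a fixed point of $D\setminus\{p\}$ and that $\psi^j(K_j)=0$. The function $\partial_eu$ takes both signs in $D\setminus\{p\}$. For large $j$ the same holds for $\partial_eu_j$, for all unit vectors $e$. So all the maps $G^j_e$ are nonconstant.

Let $D'\subset\subset D$ be any neighborhood of $p$ which is admissible for $E$. For large $j$, it is admissible for $E_j$ and contains $K_j$. By Corollary \ref{corarg}(i), each $\psi_e^j$ has a zero on $\partial D'$. As in the proof of Proposition \ref{propmain}, a subsequence of $(\varphi^j,\psi^j)$ converges smoothly on compact subsets of $D\setminus\{p\}$. The limit is a dual pair for $E$, and it is centered at $p$.

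Apply Proposition \ref{propone} to the limit pair, and fix a small $t$. For large $j$ and all unit vectors $e$, the map $G^j_e$ has no zero on $\partial D^t$, and its winding number there is $1$. Fix such a $j$ with $K_j\cup K_j'\subset D^t$, and choose $e\perp\psi^j(K_j')$. By Lemma \ref{lemcore}, $G_e^j$ vanishes at a point of $K_j$ and at a point of $K_j'$.

There is a domain $D_1\subset\subset D^t$, admissible for $E_j$, such that $K_j\subset D_1$ and $K_j'\cap\overline{D_1}=\emptyset$. For a singular point this follows from Proposition \ref{propadm}. For a critical point we take a small disc, and for a hole we take a slight enlargement of it. The zeros of $G_e^j$ in $\{u_j>0\}$ are isolated, so we may assume that none lies on $\partial D_1$. Corollary \ref{corarg}(ii), applied to $G^j_e$, now gives
\[
1=w_e(D^t)\ge w_e(D_1)+1\ge2,
\]
which is a contradiction. \hfill$\Box$

\medskip
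\noindent{\bf Proof of Theorem \ref{thmsep}.} Suppose that there is no such constant. Then there are radial minimizers $E_j$ in $B_1^k\times B_1^2$ with singular points $p_j\neq p_j'$ in $B^2_{1/2}$ such that $|p_j-p_j'|\to0$. By (F1), a subsequence converges to a radial minimizer which is singular at the common limit of $p_j$ and $p_j'$. This contradicts Theorem \ref{thmloc}(b). The remaining assertions follow by translation and scaling. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmhs}.} Let $j$ be large, and suppose that $E_j$ has a singular point $p'$ in $D$. It is the only core of $E_j$ there, so $\{u_j=0\}\cap D=\{p'\}$. We also have $\{u=0\}\cap D=\{p\}$. The two profiles are ordered, so $p'=p$.

Denote the profiles by $v\le v'$. In $D\setminus\{p\}$ they are smooth positive solutions of the same quasilinear elliptic equation. By the strong maximum principle, either $v=v'$ in $D$ or $v<v'$ in $D\setminus\{p\}$. We exclude the second case by the classical translation argument for an isolated contact point.

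Let $D'\subset\subset D$ be a disc centered at $p$. For small $h\in P\setminus\{0\}$, the function $v_h(y)=v'(y+h)$ satisfies
\[
v_h>v\ \hbox{ on }\partial D',\qquad v_h(p-h)=0<v(p-h).
\]
Let $F$ and $F_h$ be the minimizers over $D'$ with profiles $v$ and $v_h$. Then $F\cup F_h$ is a competitor for $F_h$, and $F\cap F_h$ is a competitor for $F$. Over $D'$ we have the submodularity inequality
\[
P_\Phi(F\cup F_h)+P_\Phi(F\cap F_h)\le P_\Phi(F)+P_\Phi(F_h).
\]
It follows that $F\cup F_h$ is a radial minimizer. By Lemma \ref{lemgraph}, its profile $\max(v,v_h)$ is a smooth solution wherever it is positive.

This profile lies above $v_h$ and agrees with it near $\partial D'$. By the strong maximum principle, the two agree in $D'\setminus\{p-h\}$. By continuity they also agree at $p-h$. This contradicts $v(p-h)>0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{corgen}.} Suppose that $t_j\to t$, that $t_j\ne t$, and that each $\partial E_{t_j}$ has a singular point in $K$. A subsequence of these points converges to a singular point $p$ of $\partial E_t$. By Theorem \ref{thmhs}, $E_{t_j}=E_t$ near $p$ for large $j$ in this subsequence. This is contrary to the hypothesis. \hfill$\Box$

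\subsection*{Conclusion}

Radial minimizers in $\R^k\times\R^2$ have isolated singular points for every invariant elliptic norm. These points neither split nor survive one-sided perturbations within the class. The symmetry is used to reduce the Jacobi equation to a planar domain, where divergence-free fields have stream functions. Extending the results to arbitrary minimizers in $\R^4$ would require a substitute for the winding number of the dual pair, and remains open.

\end{document}
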